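\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\CAT}{\operatorname{CAT}(0)}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Single-Scale Proof of Haagerup Inequalities]{A Single-Scale Proof of
Operator-Valued Haagerup Inequalities for Coarse Median Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Santos's operator-valued Haagerup inequality for coarse
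median groups of finite rank. The original proof rests on an approximation
theorem obtained from asymptotic cones, followed by an error reduction through a
sequence of scales. We replace both steps by the iterates of one explicit map of
bounded displacement, defined at a single scale. The analytic part is a
Cauchy--Schwarz estimate, which also gives Santos's inequalities for median
groups and for centroid maps. As a by-product, the factor
$o(r^{1+\nu/2+\varepsilon})$ in rank $\nu$ improves to $O(r^{1+\delta})$, for any
prescribed $\delta>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

\subsection{Background}
Consider a group $G$ with the word length $\ell$ of a finite generating set, and
write $S_r=\{g\in G:\ell(g)=r\}$ for $r\in\N=\{0,1,2,\ldots\}$. Haagerup
\cite{Haagerup} showed that on a free group, convolution by a scalar function $f$
supported in $S_r$ has norm at most $(r+1)\norm{f}_2$. The same bound with some
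polynomial in place of $r+1$ is known as rapid decay \cite{Jolissaint}. Chatterji
and Ruane \cite{ChatterjiRuane} proved it for cubical groups, and Bowditch
\cite{Bowditch2014} for coarse median groups of finite rank.

When $f$ takes values in the bounded operators $B(\Hil)$ on a Hilbert space, the
role of $\norm{f}_2$ is played by the norms of certain finite matrices. With
$\lambda$ the left-regular representation, put
\begin{align*}
    \lambda(f)=\sum_{g\in G}f(g)\otimes\lambda(g),\qquad
    B_{i,j}(f)=\bigl(f(gh^{-1})\bigr)_{g\in S_i,\,h\in S_j}.
\end{align*}
For free groups and $f$ supported in $S_r$, the norm of $\lambda(f)$ is at most
$\sum_{t=0}^r\norm{B_{t,r-t}(f)}$. This is due to Haagerup and Pisier
\cite{HaagerupPisier} for $r=1$ and to Buchholz \cite{Buchholz} in general.
Inequalities of this kind are also known for reduced free products
\cite{RicardXu}, graph products \cite{CKL} and hyperbolic groups
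\cite{ToyotaYang}. Recently, Santos \cite{Santos} obtained them for median and
coarse median groups.

\subsection{Main results}
Our purpose is to prove the main theorems of \cite{Santos} in a simpler way. A
group is called median, or coarse median, when its Cayley graph is. These notions
are recalled in Sections~\ref{section: median} and~\ref{section: coarse}.

\begin{theorem}[{\cite[Theorem 1.1]{Santos}}]\label{theorem: median}
If $G$ is a median group of rank $\nu$ and $f:G\to B(\Hil)$ is supported in
$S_r$, then
\begin{align*}
    \max_{0\le t\le r}\norm{B_{t,r-t}(f)}\le\norm{\lambda(f)}
    \le\binom{\nu+r}{r}\max_{0\le t\le r}\norm{B_{t,r-t}(f)}.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Santos}}]\label{theorem: coarse}
For each coarse median group $G$ of rank at most $\nu$ there are functions
$L,Q:\N\to\R_+$, with $L$ linear and $Q(r)=o(r^{1+\nu/2+\varepsilon})$ for all
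$\varepsilon>0$, such that
\begin{align}\label{equation: main}
    \norm{\lambda(f)}\le Q(r)
    \max_{\substack{0\le i\le L(r)\\ |i-j|\le r\le i+j}}\norm{B_{i,j}(f)}
\end{align}
whenever $f:G\to B(\Hil)$ is supported in $S_r$.
\end{theorem}

The difficulty lies in Theorem~\ref{theorem: coarse}. Santos reduces it to a
geometric statement, and we keep this reduction. Given a base point $x_0$, one
must move each point $x$ by $O(r)$ to a point $q_r(x)$ that is uniformly close to
the interval from $x_0$ to $z$, for every $z$ with $d(x,z)\le r$. Bowditch's
polynomial bound on the size of intervals then finishes the proof. In
\cite{Santos}, the construction of $q_r$ starts from a result of \v{S}pakula and
Wright \cite[Corollary 6.3]{SpakulaWright}, which is proved by studying iterated
medians in asymptotic cones. That result leaves an error proportional to $r$. The
error is removed by applying the result again at a decreasing sequence of scales,
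with a calculus of thickened intervals to control each step.

We take instead $q_r=\sigma^r$, the $r$th iterate of a single map $\sigma$. The
point $\sigma(a)$ is computed from a ball of fixed radius $R$ about $a$, by
repeatedly replacing pairs of points by their median with $x_0$. The error made
is $O(\log R)$, which is less than $R$ when $R$ is large. Each application of
$\sigma$ therefore absorbs the error of the preceding one. The linear bound on
the displacement of $\sigma^r$ is automatic. This argument
(Proposition~\ref{proposition: sigma}) is the new part of the paper. It uses the
rank only through Bowditch's bound, which the reduction needs in any case. We
include a proof of that bound, so that we quote nothing beyond the standard
description of intervals in median graphs.

Two older ideas lie behind the construction. The map $\sigma$ is a coarse
substitute for one step of a normal cube path of Niblo and Reeves
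\cite{NibloReeves}; such paths are used in \cite[Section 4]{SpakulaWright} to
push balls of a cube complex into intervals. Pairing points to obtain a
logarithmic error is familiar from Gromov's tree approximation lemma
\cite{Gromov}.

Applying the proof to powers of $\lambda(f)\lambda(f)^*$ removes the rank from
the exponent.

\begin{corollary}\label{corollary: exponent}
Let $G$ be a coarse median group of finite rank and let $\delta>0$. Then
\eqref{equation: main} holds with $Q(r)=O(r^{1+\delta})$ and a linear function
$L$ depending on $\delta$.
\end{corollary}

\subsection{Centroid Haagerup inequalities}
From now on, $X$ is the vertex set of a connected graph of bounded degree, with
graph metric $d$, base point $x_0$, balls $B_r(x)$ and spheres $S_r(x)$. The
group $G$ acts isometrically on $X$, the stabilizer of $x_0$ is finite, and
$\ell(g)=d(x_0,gx_0)$. The results above concern the transitive action of $G$ on
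its Cayley graph, with $x_0=1$.

The third theorem of \cite{Santos} is an operator-valued form of the centroid
method of Behrstock--Minsky \cite{BehrstockMinsky} and Sapir \cite{Sapir}. We do
not need it for the other two, but it follows from the same lemma. Let
$\mathfrak{c}:G\times G\to X$ satisfy, for all $h\in G$ and $r\in\N$,
\begin{align}\label{equation: centroid}
    \#\{\mathfrak{c}(p,h):p\in S_r\}\le P_1(r),\qquad
    \#\{p^{-1}\mathfrak{c}(p,ph):p\in S_r\}\le P_3(r).
\end{align}
Let $\Theta_r$ be a finite set, and for $p\in S_r$ let $\theta_p$ be any map from
$\mathfrak{c}(p,G)$ to $\Theta_r$. For $c\in X$ and $t\in\Theta_r$, form
$M_{c,t}(f)$ from the matrix $(f(gh^{-1}))_{g,h\in G}$ of $\lambda(f)$ by keeping
the entries for which
\begin{align*}
    p=gh^{-1}\in S_r,\qquad g^{-1}\mathfrak{c}(p,g)=c,\qquad
    \theta_p(\mathfrak{c}(p,g))=t,
\end{align*}
and replacing the others by zero.

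\begin{theorem}[{\cite[Theorem 1.4]{Santos}}]\label{theorem: centroid}
If \eqref{equation: centroid} holds and $f:G\to B(\Hil)$ is supported in $S_r$,
then
\begin{align*}
    \norm{\lambda(f)}\le\sqrt{P_1(r)P_3(r)}\,
    \sum_{t\in\Theta_r}\sup_{c\in X}\norm{M_{c,t}(f)}.
\end{align*}
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{section: decompositions} contains the Cauchy--Schwarz estimate and
the proof of Theorem~\ref{theorem: centroid}. Section~\ref{section: median}
proves Theorem~\ref{theorem: median}. Section~\ref{section: coarse} constructs
$\sigma$ and proves Theorem~\ref{theorem: coarse} and
Corollary~\ref{corollary: exponent}. It ends with the proof of Bowditch's bound.

\section{Operator decompositions}\label{section: decompositions}

We regard operators on $\Hil\otimes\ell^2(G)$ as $G\times G$ matrices with
entries in $B(\Hil)$. For $F\subseteq X$, let $E_F$ be the projection onto the
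coordinates $g$ with $g^{-1}x_0\in F$. Since
$d(g^{-1}x_0,h^{-1}x_0)=\ell(gh^{-1})$, every finitely supported $f$ satisfies
\begin{align}\label{equation: propagation}
    E_{\{x\}}\lambda(f)E_{\{y\}}=0
    \quad\text{unless}\quad d(x,y)\in\ell(\operatorname{supp}f).
\end{align}
For $p\in G$, the unitary $\delta_g\mapsto\delta_{gp^{-1}}$ commutes with
$\lambda(f)$ and conjugates $E_F$ to $E_{pF}$. Hence
\begin{align}\label{equation: translation}
    \norm{E_{pF}\lambda(f)E_{pF'}}=\norm{E_F\lambda(f)E_{F'}}.
\end{align}
We identify $B_{i,j}(f)$ with $E_{S_i(x_0)}\lambda(f)E_{S_j(x_0)}$.

The following estimate takes the place of the factorization in
\cite[Proposition 1.3]{Santos}. The argument is standard; compare
\cite[Section 2]{ToyotaYang}.

\begin{lemma}\label{lemma: overlap}
Let an operator $T$ be the entrywise sum of operators $T_\alpha$. Suppose that
each row is nonzero in at most $N_1$ of the $T_\alpha$, and each column in at
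most $N_2$ of them. Then
\begin{align*}
    \norm{T}\le\sqrt{N_1N_2}\,\sup_\alpha\norm{T_\alpha}.
\end{align*}
\end{lemma}
\begin{proof}
Take finitely supported $\xi,\eta:G\to\Hil$. Let $\eta_\alpha$ be the restriction
of $\eta$ to the indices of the nonzero rows of $T_\alpha$, and $\xi_\alpha$ the
restriction of $\xi$ to those of its nonzero columns. Then
$\sum_\alpha\norm{\eta_\alpha}^2\le N_1\norm{\eta}^2$ and
$\sum_\alpha\norm{\xi_\alpha}^2\le N_2\norm{\xi}^2$. By Cauchy--Schwarz,
\[
    |\langle T\xi,\eta\rangle|
    \le\sum_\alpha\norm{T_\alpha}\norm{\xi_\alpha}\norm{\eta_\alpha}
    \le\sqrt{N_1N_2}\,\sup_\alpha\norm{T_\alpha}\,\norm{\xi}\norm{\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: centroid}]
Entrywise, $\lambda(f)=\sum_t\sum_cM_{c,t}(f)$. Row $g$ of $M_{c,t}(f)$ vanishes
unless $gc\in\{\mathfrak{c}(p,g):p\in S_r\}$, and column $h$ vanishes unless
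$hc\in\{p^{-1}\mathfrak{c}(p,ph):p\in S_r\}$. For each $t$, apply
Lemma~\ref{lemma: overlap} to the sum over $c$, with $N_1=P_1(r)$ and
$N_2=P_3(r)$. Then add the resulting bounds.
\end{proof}

\section{Median metric spaces}\label{section: median}

Write $[x,y]=\{z:d(x,z)+d(z,y)=d(x,y)\}$. A connected graph is \emph{median} if
$[x,y]\cap[y,z]\cap[z,x]$ is always a single point $m(x,y,z)$. Such a graph is
the $1$-skeleton of a $\CAT$ cube complex, whose dimension is the \emph{rank}. We
use the following consequence of Dilworth's theorem; see
\cite[Theorem 1.14]{BCGNW}.
\begin{enumerate}[label=(D)]
    \item\label{fact: Dilworth} In a median graph of rank at most $\nu$, each
    interval $[a,b]$ embeds isometrically in $\N^\nu$, with its $\ell^1$-metric,
    so that $a$ is sent to $0$.
\end{enumerate}
Intervals in a median graph are convex, so $[a,b]$ is closed under $m$. Being
isometric, the embedding turns $m$ into the coordinatewise median of $\N^\nu$.

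\begin{proof}[Proof of Theorem~\ref{theorem: median}]
The lower bound holds because $B_{t,r-t}(f)$ is a submatrix of $\lambda(f)$. For
the upper bound, set
\begin{align*}
    F_{c,t}=\{x\in S_t(c):c\in[x_0,x]\},\qquad c\in X,\quad 0\le t\le r.
\end{align*}
If $d(x,y)=r$, the conditions $x\in F_{c,t}$ and $y\in F_{c,r-t}$ say exactly
that $t=d(c,x)$ and $c\in[x_0,x]\cap[x_0,y]\cap[x,y]$. They therefore hold for a
unique pair $(c,t)$, and \eqref{equation: propagation} gives
\begin{align*}
    \lambda(f)=\sum_{c,t}E_{F_{c,t}}\lambda(f)E_{F_{c,r-t}}.
\end{align*}
(These are the blocks that appear in \cite[Section 4]{Santos}.) As
$F_{c,t}\subseteq S_t(c)$ and the action is transitive,
\eqref{equation: translation} bounds the norm of the $(c,t)$ term by
$\norm{B_{t,r-t}(f)}$. A point $x$ lies in $F_{c,t}$ for exactly
$|[x,x_0]\cap B_r(x)|$ pairs $(c,t)$. By \ref{fact: Dilworth}, this number is at
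most
\begin{align*}
    \#\{u\in\N^\nu:u_1+\cdots+u_\nu\le r\}=\binom{\nu+r}{r}.
\end{align*}
Now apply Lemma~\ref{lemma: overlap} with $N_1=N_2=\binom{\nu+r}{r}$.
\end{proof}

\section{Coarse median groups}\label{section: coarse}

Following Bowditch \cite{Bowditch2013}, we call $X$ \emph{coarse median of rank
at most $\nu$} if there are a map $\mu:X^3\to X$, an integer $\rho\ge1$ and a
function $H:\N\to\R_+$ with the following properties.
\begin{enumerate}[label=(CM\arabic*)]
    \item\label{cm: symmetric} $\mu$ is symmetric in its arguments, and
    $\mu(x,x,y)=x$.
    \item\label{cm: Lipschitz} $\mu$ is $\rho$-Lipschitz in each argument.
    \item\label{cm: model} For each $W\subseteq X$ with $|W|\le n$, there are a
    finite median graph $(\Pi,m)$ of rank at most $\nu$ and maps
    $\iota:W\to\Pi$ and $\pi:\Pi\to X$ such that, for all $z\in W$ and
    $u,v,w\in\Pi$,
    \begin{align*}
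        d(z,\pi\iota z)\le H(n),\qquad
        d\bigl(\pi m(u,v,w),\mu(\pi u,\pi v,\pi w)\bigr)\le H(n).
    \end{align*}
\end{enumerate}
Property~\ref{cm: symmetric} is the customary normalization, also adopted in
\cite{Santos}. The additive constant usually allowed in \ref{cm: Lipschitz} has
been absorbed into $\rho$, which is possible because $d$ is integer-valued. No
equivariance of $\mu$ is assumed.

The next statement contains Theorem~\ref{theorem: coarse}.

\begin{theorem}\label{theorem: actions}
Suppose that $X$ is coarse median of rank at most $\nu$ and that $G$ acts
transitively on $X$. There are $A\in\N$ and $D:\N\to\N$, with
$D(r)=o(r^{\nu+\varepsilon})$ for all $\varepsilon>0$, such that
\eqref{equation: main} holds with $L(r)=Ar$ and $Q(r)=(2r+1)\sqrt{D(r)}$.
\end{theorem}

Define the \emph{meet} of two points, and the interval from $x_0$ to $x$, by
\begin{align*}
    x\wedge y=\mu(x_0,x,y),\qquad I(x)=\{x\wedge u:u\in X\}.
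\end{align*}
The meet is commutative and $x\wedge x=x$. In particular, $x\in I(x)$ and
$x\wedge y\in I(x)\cap I(y)$. There is an integer $C\ge1$ such that, for all
$x,y,u\in X$,
\begin{gather}
    d(x\wedge u,\,y\wedge u)\le C\,d(x,y),\label{equation: Lipschitz}\\
    d\bigl((x\wedge y)\wedge u,\,x\wedge(y\wedge u)\bigr)\le C.
    \label{equation: associative}
\end{gather}
The first inequality is \ref{cm: Lipschitz}. For the second, apply
\ref{cm: model} to $\{x_0,x,y,u\}$. The operation $m(\iota x_0,\cdot,\cdot)$ on
the median graph $\Pi$ is associative, so by \ref{cm: Lipschitz} and
\ref{cm: model} both points in \eqref{equation: associative} are uniformly close
to the image of the same vertex of $\Pi$.

We measure the size of intervals by the nondecreasing function
\begin{align*}
    V(s)=\sup\{|Y|:x\in X,\ Y\subseteq I(x),\ \diam Y\le s\},
\end{align*}
which is finite because $X$ has bounded degree. The following lemma is due to
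Bowditch \cite[Proposition 9.8]{Bowditch2014}; we reprove it at the end of the
section.

\begin{lemma}\label{lemma: growth}
For every $\varepsilon>0$, we have $V(s)=o(s^{\nu+\varepsilon})$.
\end{lemma}

The key step is the next proposition, which replaces
\cite[Proposition 5.3]{Santos}.

\begin{proposition}\label{proposition: sigma}
There are $A,R\in\N$ and a map $\sigma:X\to X$, moving every point by at most
$A$, such that
\begin{align*}
    d\bigl(\sigma^r(x),I(z)\bigr)\le R\qquad\text{whenever }d(x,z)\le r.
\end{align*}
\end{proposition}

Let us see first how the theorem follows. The reduction is that of
\cite[Section 5]{Santos}.

\begin{proof}[Proof of Theorem~\ref{theorem: actions}]
To begin with, assume only that $f$ is supported in $\{g:\ell(g)\le r\}$. The
fibers $F_c=\{x:\sigma^r(x)=c\}$ partition $X$, so
$\lambda(f)=\sum_cE_{F_c}\lambda(f)$, and each row is nonzero in at most one
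term. Consider column $h$, and put $z=h^{-1}x_0$. By
\eqref{equation: propagation}, this column vanishes in $E_{F_c}\lambda(f)$ unless
$c\in\sigma^r(B_r(z))$. By Proposition~\ref{proposition: sigma}, every such $c$
is within $R$ of a point of $I(z)\cap B_{(A+1)r+R}(z)$. The number of such $c$ is
thus at most
\begin{align*}
    D(r):=V\bigl(2(A+1)r+2R\bigr)\,\max_{x\in X}|B_R(x)|,
\end{align*}
which is $o(r^{\nu+\varepsilon})$ by Lemma~\ref{lemma: growth}.
Lemma~\ref{lemma: overlap} gives
\begin{align}\label{equation: fibers}
    \norm{\lambda(f)}\le\sqrt{D(r)}\,\sup_{c\in X}\norm{E_{F_c}\lambda(f)}.
\end{align}
Abbreviate $E_{B_s(x_0)}$ to $E_s$. Since $F_c\subseteq B_{Ar}(c)$ and the action
is transitive, \eqref{equation: translation} yields
\begin{align}\label{equation: localization}
    \norm{\lambda(f)}\le\sqrt{D(r)}\,\norm{E_{Ar}\lambda(f)}.
\end{align}

Now let $f$ be supported in $S_r$. By \eqref{equation: propagation} and the
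triangle inequality, $E_s\lambda(f)$ is the sum of the blocks $B_{i,j}(f)$ with
$i\le s$ and $|i-j|\le r\le i+j$. Each row and each column meets at most $2r+1$
of them, so Lemma~\ref{lemma: overlap} gives
\begin{align}\label{equation: spheres}
    \norm{E_s\lambda(f)}\le(2r+1)
    \max_{\substack{0\le i\le s\\ |i-j|\le r\le i+j}}\norm{B_{i,j}(f)}.
\end{align}
Take $s=Ar$ and combine this with \eqref{equation: localization}.
\end{proof}

Transitivity was not used for \eqref{equation: fibers}, and each
$E_{F_c}\lambda(f)$ has norm at most $\norm{\lambda(f)}$. So we also recover the
two-sided estimate of \cite[Theorem 5.2]{Santos} for general actions. We now
construct $\sigma$.

\begin{proof}[Proof of Proposition~\ref{proposition: sigma}]
Write $y\to z$ if every point of $I(y)$ is within $C$ of $I(z)$. This holds when
$d(y,z)\le1$, by \eqref{equation: Lipschitz}. It also holds when $y\in I(z)$: if
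$y=z\wedge v$, then $y\wedge u$ is within $C$ of $z\wedge(v\wedge u)\in I(z)$, by
\eqref{equation: associative}. Since $y\in I(y)$, a chain of $n$ arrows from $y$
to $z$ implies $d(y,I(z))\le nC$.

As $V$ grows polynomially, we can fix $k$ so large that $R:=(k+3)C$ satisfies
$V(2CR)\le2^k$. Let $a\in X$. By \eqref{equation: Lipschitz}, the set
\begin{align*}
    Y_a=\{a\wedge w:w\in B_R(a)\}
\end{align*}
lies in $I(a)\cap B_{CR}(a)$, so it has at most $2^k$ elements. Write them all,
with repetitions if necessary, in a list of length $2^k$. Split the list into
pairs and replace each pair $y,y'$ by $y\wedge y'$. After $k$ such rounds one
point remains, and we call it $\sigma(a)$.

By \eqref{equation: Lipschitz} and $a=a\wedge a$, we have
$d(a,y\wedge y')\le C\,d(a,y)+C\,d(a,y')$. Hence
\begin{align*}
    d(a,\sigma(a))\le A:=(2C)^k\,CR.
\end{align*}
Moreover, $y\wedge y'\to y$ and $y\wedge y'\to y'$, so a chain of $k$ arrows
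leads from $\sigma(a)$ to each point of $Y_a$. We claim that
\begin{align}\label{equation: one step}
    d(a,I(z))\le R\ \text{ and }\ d(z,z')\le1
    \quad\Longrightarrow\quad d(\sigma(a),I(z'))\le R.
\end{align}
Indeed, choose $w\in I(z)\cap B_R(a)$. Then $a\wedge w\in Y_a$, and
\begin{align*}
    \sigma(a)\ \underbrace{\to\cdots\to}_{k}\ a\wedge w\ \to\ w\ \to\ z\ \to\ z'
\end{align*}
is a chain of $k+3$ arrows. Thus $d(\sigma(a),I(z'))\le(k+3)C=R$.

Finally, if $d(x,z)\le r$, join $x$ to $z$ by $r$ steps of length at most $1$.
Start from $d(x,I(x))=0$ and apply \eqref{equation: one step} once for each step.
\end{proof}

Inequality \eqref{equation: localization} is a form of the operator norm
localization of Chen, Tessera, Wang and Yu \cite{CTWY}, with linear radius and
polynomial loss. See \cite[Lemma 2.1]{MaTiwariYu} for a version with constant
loss, under the assumption of finite asymptotic Assouad--Nagata dimension. Our
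loss can be reduced by the well-known device of taking powers; compare
\cite{Sako} and \cite[Section 3]{ToyotaYang}.

\begin{proof}[Proof of Corollary~\ref{corollary: exponent}]
Let $T=\lambda(f)$, fix $n\ge1$, and put $s=2nr$ and $E=E_{(A+1)s}$. For
$0\le j\le n$, we have $(TT^*)^j=\lambda(f_j)$ with $f_j$ supported in
$\{g:\ell(g)\le s\}$. So $E_{As}(TT^*)^j=E_{As}(TT^*)^jE$ by
\eqref{equation: propagation}, and therefore $E_{As}(TT^*)^n=E_{As}(ETT^*E)^n$.
Applying \eqref{equation: localization} to $f_n$ gives
\begin{align*}
    \norm{T}^{2n}\le\sqrt{D(s)}\,\norm{E_{As}(TT^*)^n}
    \le\sqrt{D(s)}\,\norm{ET}^{2n}.
\end{align*}
By \eqref{equation: spheres}, inequality \eqref{equation: main} holds with
$L(r)=2n(A+1)r$ and $Q(r)=(2r+1)D(2nr)^{1/(4n)}$. Choose $n$ with
$4n\delta>\nu$.
\end{proof}

It remains to supply the proof of Bowditch's bound. As in
\cite[Section 9]{Bowditch2014}, we bound separated subsets of an interval at
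large scales and then iterate.

\begin{proof}[Proof of Lemma~\ref{lemma: growth}]
Put $K=2^{\nu+1}\rho^2$ and fix an integer $t\ge1$. We claim that, for all
integers $s$ beyond some $s_0=s_0(t)\ge1$, any set $Y\subseteq I(x)$ with
$|Y|=t^\nu+1$ and $\diam Y\le ts$ contains two distinct points at distance at
most $Ks$.

Granting this, take in any subset of $I(x)$ of diameter at most $ts$ a maximal
family of points at mutual distances greater than $Ks$. It has at most $t^\nu$
members, and the $Ks$-balls about them cover the subset. Hence
$V(ts)\le t^\nu V(2Ks)$ for $s\ge s_0$. With $t=2Kb$ and $b\ge2$ an integer,
iteration gives $V(2Ks_0b^n)\le t^{n\nu}V(2Ks_0)$. Thus
$V(s)=O(s^{\nu\log t/\log b})$. The exponent tends to $\nu$ as $b\to\infty$, and
the lemma follows.

To prove the claim, join each pair in $Y\times Y$ by a sequence of $t$ steps of
length at most $s$. Apply \ref{cm: model} to the set $W$ formed by $x_0$, $x$ and
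the points of these sequences. Its size is bounded in terms of $t$ and $\nu$, so
the errors $O(1)$ below are independent of $s$, $x$ and $Y$. By
\ref{fact: Dilworth}, regard $J=[\iota x_0,\iota x]$ as a subset of $\N^\nu$. For
$z\in W$ put $\bar z=m(\iota x_0,\iota x,\iota z)\in J$. Then
$d(\pi\bar z,x\wedge z)=O(1)$. For $y=x\wedge w\in Y$, we have
$d(x\wedge y,y)\le C$ by \eqref{equation: associative}, so
$d(\pi\bar y,y)=O(1)$. If $z,z'$ are the ends of a step and $u,v\in J$, two
applications of \ref{cm: Lipschitz} give, for large $s$,
\begin{align}\label{equation: step}
    d\bigl(\pi m(u,v,\bar z),\pi m(u,v,\bar z')\bigr)
    \le\rho^2s+O(1)\le\tau:=2\rho^2s.
\end{align}

For each coordinate $i$, consider the sequence joining two points $y\in Y$ at
which $\bar y_i$ is least and greatest. Its steps $z,z'$ give $t$ segments of
$\N$, with ends $\bar z_i,\bar z'_i$, and these segments cover all the values
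$\bar y_i$. Taking products, we get at most $t^\nu$ boxes. One of them, say
$\Omega$, contains $\bar y$ and $\bar y'$ for two distinct points $y,y'\in Y$.

We show by induction on $n$ that $d(\pi u,\pi v)\le(2^n-1)\tau$ whenever
$u,v\in J\cap\Omega$ differ in at most $n$ coordinates. This is clear if $u=v$.
Otherwise, say $u_i<v_i$. The $i$th side of $\Omega$ comes from a step whose ends
can be named so that $\bar z_i\le u_i<v_i\le\bar z'_i$. The points
$u'=m(u,v,\bar z)$ and $v'=m(u,v,\bar z')$ lie coordinatewise between $u$ and
$v$, hence in $J\cap\Omega$, and they satisfy $u'_i=u_i$ and $v'_i=v_i$. So each
of the pairs $u,u'$ and $v',v$ differs in at most $n-1$ coordinates. By
\eqref{equation: step} and the induction hypothesis,
\begin{align*}
    d(\pi u,\pi v)\le2(2^{n-1}-1)\tau+\tau=(2^n-1)\tau.
\end{align*}
Taking $n=\nu$, we obtain $d(y,y')\le(2^\nu-1)\tau+O(1)\le2^\nu\tau=Ks$ for large
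$s$, as claimed.
\end{proof}

\end{document}
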